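\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\scal}{scal}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Complete intersections of finite type]{Complete intersections
  of finite type in the complex projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A submanifold of a complex projective space is of finite type, in
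  the sense of Chen, if the orthogonal projector onto its points is a
  finite sum of eigenfunctions of the Laplacian. We prove that the
  smooth complete intersections of finite type are the linear
  subspaces and the standard quadrics, and that the smooth projective
  curves of finite type are the Veronese curves. No bound is imposed
  on the number of eigenvalues. This solves a problem posed by Chen in
  1991 for these submanifolds, and more generally for all compact
  complex submanifolds whose hyperplane sections have isolated
  singularities.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The complex projective space $\PP^{N}$ with the Fubini--Study metric
embeds isometrically into a Euclidean space of Hermitian matrices, by
sending a line to the orthogonal projector onto it:
\begin{equation}
  \label{eq:P}
  P\colon [z]\longmapsto \frac{z\,z^{*}}{|z|^{2}}.
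\end{equation}
This is the \emph{first standard embedding}. The restriction of $P$ to
a compact submanifold $X\subset \PP^{N}$ expands into a series of
eigenfunctions of the Laplacian of the induced metric. Following Chen
\cite{Chen84}, $X$ is of \emph{finite type} if this series is a finite
sum, and of \emph{$k$-type} if exactly $k$ nonzero eigenvalues occur
in it.

Every orbit of a compact group of unitary transformations is of finite
type. The question of which other submanifolds have this property
belongs to Chen's 1991 list of open problems \cite{Chen91}, where it
is posed for all compact irreducible homogeneous ambient spaces, see
also \cite[Problem 11]{Chen14}.

\begin{problem}
  \label{prob:1}
  When is a submanifold of $\PP^{N}$ of finite type via the first
  standard embedding?
\end{problem}

For compact complex submanifolds, Ros showed that those of $1$-type
are the linear subspaces \cite{Ros83} and characterized those of
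$2$-type by curvature conditions \cite{Ros84}. Udagawa then proved
that the latter are the nonlinear Einstein submanifolds with parallel
second fundamental form, and also studied those of $3$-type
\cite{Udagawa}. Dimitri\'c obtained results for real submanifolds of
low type \cite{Dimitric91,Dimitric11}. These works compute the first
few iterated Laplacians of $P$ in terms of the second fundamental
form, which confines them to small values of $k$. We know of no
earlier classification for arbitrary $k$, even for plane curves.

\bigskip

We treat all values of $k$ at once, by studying the singularities of
the iterated Laplacians on a complexification of $X$. Two submanifolds
are \emph{congruent} if they differ by a unitary transformation. A
\emph{standard quadric} is a submanifold congruent to
$\{\zeta_{0}^{2}+\dots+\zeta_{n+1}^{2}=0\}\subset \PP^{n+1}\subset
\PP^{N}$, and a \emph{Veronese curve} is one congruent to the image of
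\begin{displaymath}
  \PP^{1}\longrightarrow \PP^{d}\subset \PP^{N}, \qquad
  (x_{0}:x_{1})\longmapsto
  \Big(\tbinom{d}{j}^{1/2}x_{0}^{d-j}x_{1}^{j}\Big)_{0\le j\le d}
\end{displaymath}
for some $d\ge 1$.

\begin{theorem}
  \label{thm:main}
  Let $X\subset \PP^{N}$ be a compact connected complex submanifold of
  positive dimension, such that every hyperplane not containing $X$ is
  tangent to it at finitely many points at most. Then $X$ is of finite
  type if and only if it is a linear subspace, a standard quadric or a
  Veronese curve.
\end{theorem}

The hypothesis holds for all curves and all complete intersections,
and so Problem~\ref{prob:1} is solved for both classes.

\begin{corollary}
  \label{cor:ci}
  A smooth complete intersection of positive dimension in $\PP^{N}$ is
  of finite type if and only if it is a linear subspace or a standard
  quadric. A smooth connected projective curve is of finite type if
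  and only if it is a Veronese curve.
\end{corollary}

For hypersurfaces this is the complex projective counterpart of Chen's
conjecture that the only compact hypersurfaces of finite type in a
Euclidean space are the spheres \cite[Conjecture 1.B]{Chen14}. It also
runs parallel to the classification of the Einstein hypersurfaces by
Smyth \cite{Smyth} and Chern \cite{Chern}, and of the Einstein
complete intersections by Hano \cite{Hano}.

Theorem \ref{thm:main} is contained in Theorem \ref{thm:tame}, whose
hypothesis is weaker. That result also shows that the same three
families are singled out by having constant scalar curvature, which
for complete intersections is due to Kobayashi \cite{Kobayashi} and
Hano \cite{Hano}. Another consequence is that every nonlinear
projective manifold is of infinite type when the ambient Hermitian
product is generic (Corollary \ref{cor:generic}). We do not classify
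all the compact complex submanifolds of finite type:
Remark~\ref{rem:open} describes what is left.

\bigskip

The proof goes as follows. As in Calabi's theory of the diastasis
\cite{Calabi}, we regard $X$ as the diagonal of $X\times Y$, where $Y$
is the conjugate manifold. The squared norm $|z|^{2}$ extends to a
bilinear pairing $h$ on this product, and the determinant of the
metric extends to $\mu/h^{n+1}$ for a holomorphic section $\mu$. We
organize the argument around the condition that $\mu$ divides a power
of $h$. Di Scala and Sombra \cite{DS} introduced it for toric
manifolds, under the name of \emph{generalized Einstein condition
  (GEC)}.

If GEC fails, the Laplacian has a pole along a divisor outside
$\{h=0\}$. When this divisor is transverse to the directions in which
the metric degenerates, each application of the Laplacian raises the
order of the pole, and so $X$ is of infinite type
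(Theorem~\ref{thm:poles}). To obtain the transversality we prove that
the Bochner coordinates centered at a general point define a finite
morphism (Proposition~\ref{prop:finite}). If GEC holds, we use the
Levi foliation of $\{h=0\}$ to show that $\mu$ vanishes at most to
first order along it (Proposition~\ref{prop:order}). In dimension at
least two, this forces the degree of $X$ to be at most two.

Section \ref{sec:preliminaries} sets up the complexification and the
hypothesis on tangent hyperplanes. The three results just mentioned
are proved in Section \ref{sec:laplacian}, and the classification is
deduced from them in Section \ref{sec:applications}.

\section{Preliminaries}
\label{sec:preliminaries}

Throughout, $V=\CC^{N+1}$ carries its standard Hermitian product and
$X\subset \PP^{N}=\PP(V)$ is a compact connected complex submanifold
of dimension $n\ge 1$. By Chow's theorem it is a smooth projective
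variety. We write $H$ for its hyperplane class. A \emph{general} point
of a variety is one in a suitable dense Zariski open subset.

\subsection{Submanifolds of finite type}
\label{sec:finite-type}

For $v\in V$ let $v^{*}\in V^{*}$ be the Hermitian product with $v$,
and denote by $\langle\cdot,\cdot\rangle$ the bilinear pairing between
$V$ and $V^{*}$. Given local coordinates $x_{1},\dots,x_{n}$ on $X$
and a local holomorphic lift $z$ to $V\setminus\{0\}$, set
\begin{displaymath}
  g_{i\bar\jmath}=\partial_{i}\partial_{\bar\jmath}\log|z|^{2},
  \qquad
  \Delta=\sum_{i,j}g^{i\bar\jmath}\,\partial_{i}\partial_{\bar\jmath},
  \qquad
  \scal=-\Delta\log\det(g_{i\bar\jmath}).
\end{displaymath}
Up to constant factors these are the induced metric, its Laplacian and
its scalar curvature. The entries of the matrix \eqref{eq:P} span the
same space $\mathcal{A}$ as the functions
\begin{equation}
  \label{eq:A}
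  \frac{\langle z,s\rangle\,\langle t,z^{*}\rangle}{|z|^{2}}
  \quad\text{ for } s\in V^{*} \text{ and } t\in V.
\end{equation}

\begin{definition}
  \label{def:finite}
  The submanifold $X$ is of \emph{finite type} if the space
  $\sum_{j\ge 0}\Delta^{j}\mathcal{A}$ is finite dimensional.
\end{definition}

This agrees with the definition in the introduction, because $\Delta$
is self-adjoint.

\begin{example}
  \label{exm:orbits}
  Let $X$ be an orbit of a compact group $K$ of unitary
  transformations. Then $\mathcal{A}$ lies in a finite sum of
  $K$-isotypic components of $C^{\infty}(X)$. Each of them is finite
  dimensional and stable under $\Delta$, so $X$ is of finite type. Its
  scalar curvature is clearly constant. This applies to linear
  subspaces, standard quadrics and Veronese curves.
\end{example}

\subsection{Polarization}
\label{sec:polarization}

Let $Y\subset\PP(V^{*})$ be the image of $X$ under the antiholomorphic
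map $x=[z]\mapsto x^{*}=[z^{*}]$, whose inverse we also denote by a
star. The \emph{diagonal} $\{(x,x^{*})\}$ is a maximal totally real
submanifold of $X\times Y$. Hence a rational function on $X\times Y$
is determined by its restriction to any open piece of the diagonal on
which it is defined.

Take local coordinates $x_{i}$ and $y_{j}$, and local lifts $z$ and
$w$, on $X$ and $Y$ respectively. Put $z_{0}=z$,
$z_{i}=\partial_{x_{i}}z$, $w_{0}=w$ and $w_{j}=\partial_{y_{j}}w$.
Then $z_{0},\dots,z_{n}$ is a basis of the affine tangent space
$\widehat T_{x}\subset V$, and $w_{0},\dots,w_{n}$ is a basis of
$\widehat T_{y}\subset V^{*}$. Set
\begin{displaymath}
  h=\langle z,w\rangle,\qquad
  J=\big(\langle z_{i},w_{j}\rangle\big)_{0\le i,j\le n},\qquad
  \mu=\det J .
\end{displaymath}
On the open set $M=\{h\ne 0\}\subset X\times Y$ consider the matrix
$G=(\partial_{x_{i}}\partial_{y_{j}}\log h)_{1\le i,j\le n}$. Taking
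the Schur complement of the entry $h$ in $J$ gives
\begin{equation}
  \label{eq:det}
  \det G=\frac{\mu}{h^{n+1}}.
\end{equation}
Both $h$ and $\mu$ are global sections of line bundles on $X\times Y$.
On each fiber $X\times\{y\}$ these have classes $H$ and
$K_{X}+(n+1)H$, respectively.

In conjugate coordinates and lifts, $G$ restricts to
$(g_{i\bar\jmath})$ on the diagonal. Therefore the Laplacian extends
to the operator
\begin{equation}
  \label{eq:Delta}
  \Delta=\sum_{i,j}(G^{-1})_{ji}\,\partial_{x_{i}}\partial_{y_{j}}
\end{equation}
on the rational functions on $X\times Y$. Similarly the scalar
curvature extends to $-\Delta\log\det G$, and the function
\eqref{eq:A} extends to $\langle z,s\rangle\langle t,w\rangle/h$.

We call $D=\div(h)$ the \emph{polar divisor}, and we denote by $R$ the
part of $\div(\mu)$ formed by the components that are not contained in
$D$.

\begin{lemma}
  \label{lem:dominant}
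  Every component of $D$ and of $\div(\mu)$ dominates both $X$ and
  $Y$. The antiholomorphic involution $\sigma(x,y)=(y^{*},x^{*})$
  preserves $D$ and $R$.
\end{lemma}

\begin{proof}
  A prime divisor that does not dominate one of the factors is the
  preimage of a divisor in that factor, and so it meets the diagonal.
  But neither $h$ nor $\mu$ vanishes on the diagonal. The second
  statement holds because, in conjugate coordinates and lifts,
  $J\circ\sigma$ is the conjugate transpose of $J$.
\end{proof}

\begin{definition}
  \label{def:GEC}
  The submanifold $X$ satisfies the \emph{generalized Einstein
    condition (GEC)} if $R=0$, that is, if $\mu$ divides a power of
  $h$.
\end{definition}

For an equivariant embedding of a toric manifold we have
$h=p(x_{1}y_{1},\dots,x_{n}y_{n})$ for a Laurent polynomial $p$. In
that case $\mu$ is, up to a monomial, the Monge--Amp\`ere polynomial
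of $p$ studied in \cite{DS}, and Definition \ref{def:GEC} reduces to
the condition introduced there.

\subsection{Polar hyperplanes}
\label{sec:polar}

Consider the closed subset
\begin{displaymath}
  B=\{h=\partial_{y_{1}}h=\dots=\partial_{y_{n}}h=0\}\subset X\times Y,
\end{displaymath}
and let $B_{y}\subset X$ be its fiber over $y\in Y$. A pair $(x,y)$
lies in $B$ exactly when the hyperplane $x^{\perp}$ is tangent to $X$
at $y^{*}$. This hyperplane never contains $X$, because it does not
contain $x$.

\begin{definition}
  \label{def:tame}
  The submanifold $X$ is \emph{tame} if every irreducible component of
  $B$ that dominates $Y$ has dimension $n$ and dominates $X$.
\end{definition}

\begin{lemma}
  \label{lem:tame}
  The submanifold $X$ is tame in each of the following cases:
  \begin{enumerate}
  \item \label{item:fin} every hyperplane not containing $X$ is
    tangent to it at finitely many points at most,
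  \item \label{item:empty} $B_{y}=\emptyset$ for some $y\in Y$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In case \eqref{item:fin} the projection $B\to X$ has finite fibers.
  A component that dominates $Y$ has dimension at least $n$, so it has
  dimension $n$ and dominates $X$. In case \eqref{item:empty} no
  component dominates $Y$, because the projection $B\to Y$ is proper.
\end{proof}

\begin{example}
  \label{exm:tame}
  Condition \eqref{item:fin} holds trivially for curves and for linear
  subspaces. Suppose next that $X$ is a proper submanifold of a linear
  subspace $\PP^{N'}$, with normal bundle $\mathcal{N}$ in it. The
  pairs formed by a point of $X$ and a hyperplane of $\PP^{N'}$
  tangent at that point make up the projective bundle of lines in
  $\mathcal{N}^{*}(1)$. Its projection to the dual of $\PP^{N'}$ pulls
  $\mathcal{O}(1)$ back to the tautological quotient of
  $\mathcal{N}(-1)$. Hence this projection is finite, and
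  \eqref{item:fin} holds, whenever $\mathcal{N}(-1)$ is ample.

  A nonlinear complete intersection is cut out in a linear subspace by
  forms of degrees $d_{i}\ge 2$. Then
  $\mathcal{N}(-1)=\bigoplus_{i}\mathcal{O}_{X}(d_{i}-1)$ is ample.
  Thus all smooth complete intersections satisfy \eqref{item:fin}.
\end{example}

\section{The polarized Laplacian}
\label{sec:laplacian}

We now study the metric on $X\times Y$ along the two divisors $R$ and
$D$.

\subsection{Bochner coordinates}
\label{sec:bochner}

Fix a dense affine open subset $Y_{1}\subset Y$ that carries an
algebraic lift $w$ and \'etale coordinates $y_{1},\dots,y_{n}$. On
$M_{1}=M\cap(X\times Y_{1})$ define
\begin{displaymath}
  \eta=(\eta_{1},\dots,\eta_{n})\colon M_{1}\longrightarrow\CC^{n},
  \qquad
  \eta_{j}=\frac{\partial_{y_{j}}h}{h}
  =\frac{\langle z,w_{j}\rangle}{\langle z,w\rangle}.
\end{displaymath}
For $y\in Y_{1}$ this restricts to a morphism
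$\eta_{y}\colon U_{y}\to\CC^{n}$ on the affine variety
$U_{y}=\{x\in X\mid h(x,y)\ne 0\}$, whose Jacobian matrix is the
transpose of $G$.

Up to an affine transformation, $\eta_{y}$ gives the Bochner
coordinates of $X$ centered at $y^{*}$. It is a linear projection with
base locus $B_{y}$. This map was used for Einstein submanifolds by
Hulin \cite{Hulin}, and recently by Lee \cite{Lee}, who also works
with the divisors on a resolution of its graph.

\begin{proposition}
  \label{prop:finite}
  If $X$ is tame, then $\eta_{y}\colon U_{y}\to\CC^{n}$ is a finite
  morphism for general $y$.
\end{proposition}

\begin{proof}
  Choose a projective birational morphism
  $\varphi\colon W\to X\times Y_{1}$, with $W$ smooth, that is an
  isomorphism over $M_{1}$ and such that $\eta$ extends to a morphism
  $\widetilde\eta\colon W\to\PP^{n}$. The set $\varphi^{-1}(D)$ has
  pure codimension one. Let $E$ be one of its components that
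  dominates $Y_{1}$. We claim that $\widetilde\eta(E)$ lies in the
  hyperplane at infinity.

  Otherwise the functions $\eta_{j}$ are regular at a general point of
  $E$. Then $\partial_{y_{j}}h=\eta_{j}h$ vanishes on $E$ for all $j$,
  and so $\varphi(E)\subset B$. As $\varphi(E)$ dominates $Y$ and $X$
  is tame, $\varphi(E)$ is dense in a component of $B$ that dominates
  $X$. By generic smoothness, $E\to X$ is a submersion at a general
  point $q\in E$, so the fiber of $W\to X$ through $q$ is smooth there
  and transverse to $E$.

  Take a holomorphic arc in this fiber that passes through $q$ at
  $\tau=0$ and is transverse to $E$. Since $x$ is constant along it,
  \begin{displaymath}
    \frac{d}{d\tau}\log h=\sum_{j}\eta_{j}\,\frac{dy_{j}}{d\tau}.
  \end{displaymath}
  The right-hand side is holomorphic at $\tau=0$. The left-hand side
  has a pole, because $h$ has an isolated zero there. This
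  contradiction proves the claim.

  Now let $y\in Y_{1}$ lie outside the images of the components of
  $\varphi^{-1}(D)$ that do not dominate $Y_{1}$. By the claim, the
  preimage of $\CC^{n}$ in the projective fiber $W_{y}$ is exactly
  $U_{y}$. Hence $\eta_{y}$ is proper, and it is finite because
  $U_{y}$ is affine.
\end{proof}

\subsection{Poles of the iterated Laplacians}
\label{sec:poles}

Let $R_{0}$ be a component of $R$ and $p\in R_{0}\cap M$ a general
point. Let $r$ be a reduced equation of $R_{0}$ near $p$.

\begin{definition}
  \label{def:transverse}
  The component $R_{0}$ is \emph{transverse} if the matrix $G(p)$ has
  corank one, and the vectors $k\in TX$ and $k'\in TY$ spanning its
  left and right kernels satisfy
  \begin{displaymath}
    k(r)\ne 0 \quad\text{and}\quad k'(r)\ne 0 .
  \end{displaymath}
\end{definition}

\begin{lemma}
  \label{lem:transverse}
  If $X$ is tame, then every component of $R$ is transverse.
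\end{lemma}

\begin{proof}
  A component $R_{0}$ dominates $Y$ by Lemma \ref{lem:dominant}. By
  Proposition \ref{prop:finite}, the morphism
  \begin{displaymath}
    R_{0}\cap M_{1}\longrightarrow \CC^{n}\times Y_{1},\qquad
    (x,y)\longmapsto(\eta(x,y),y)
  \end{displaymath}
  is then generically finite onto its image, and so it is an immersion
  at a general point $p$.

  If $\xi\in TX$ lies in the left kernel of $G(p)$ and $\xi(r)=0$,
  then $(\xi,0)$ is tangent to $R_{0}$ and is killed by the
  differential of this morphism. Hence $\xi=0$. The left kernel is
  nonzero by \eqref{eq:det}, so it is a line, spanned by a vector $k$
  with $k(r)\ne0$. The same argument for the component $\sigma(R_{0})$
  gives $k'(r)\ne 0$.
\end{proof}

The following obstruction applies to every $X$, tame or not.

\begin{theorem}
  \label{thm:poles}
  If $R$ has a transverse component, then $X$ is not of finite type
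  and its scalar curvature is not constant.
\end{theorem}

\begin{proof}
  Let $R_{0}$ be a transverse component, with multiplicity $e\ge 1$ in
  $R$, and keep the notation above. Near $p$ the function $\det G$ is
  $r^{e}$ times a unit. The adjugate of a matrix of corank one is a
  nonzero multiple of the product of its right and left kernel
  vectors. Hence \eqref{eq:Delta} takes the form
  \begin{displaymath}
    \Delta=r^{-e}\sum_{i,j}C_{ij}\,\partial_{x_{i}}\partial_{y_{j}},
    \qquad C_{ij}(p)=c\,k_{i}\,k'_{j},
  \end{displaymath}
  with $C_{ij}$ holomorphic near $p$ and $c\ne 0$. The function
  $q=\sum_{i,j}C_{ij}\,\partial_{x_{i}}r\,\partial_{y_{j}}r$ satisfies
  $q(p)=c\,k(r)\,k'(r)\ne 0$. For $l\ge 1$ and $u$ holomorphic near
  $p$ we have
  \begin{equation}
    \label{eq:raise}
    \Delta(r^{-l}u)=r^{-l-e-2}\big(l(l+1)\,q\,u+O(r)\big).
  \end{equation}
  Thus $\Delta$ turns a pole of order $l\ge 1$ along $R_{0}$ into a
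  pole of order exactly $l+e+2$.

  We next produce a first pole. Write $p=(x,y)$. The vectors $z$ and
  $k(z)$ are linearly independent at $x$, so there is $s\in V^{*}$
  with $\langle z,s\rangle=0$ and $\langle k(z),s\rangle\ne0$ at that
  point. Likewise there is $t\in V$ with $\langle t,w\rangle=0$ and
  $\langle t,k'(w)\rangle\ne 0$ at $y$. For
  $f=\langle z,s\rangle\langle t,w\rangle/h$ we get
  \begin{displaymath}
    (r^{e}\Delta f)(p)
    =c\,\frac{\langle k(z),s\rangle\,\langle t,k'(w)\rangle}{h(p)}\ne 0 .
  \end{displaymath}
  So $\Delta f$ has a pole of order $e$ along $R_{0}$. By
  \eqref{eq:raise}, $\Delta^{j}f$ has a pole of order
  $e+(j-1)(e+2)$ for every $j\ge 1$.

  The rational functions $\Delta^{j}f$ are therefore linearly
  independent, and so are their restrictions to the diagonal. As $f$
  restricts to an element of $\mathcal{A}$, the submanifold $X$ is not
  of finite type.

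  Finally, $\log\det G$ differs from $e\log r$ by a holomorphic
  function near $p$. Hence
  \begin{displaymath}
    -\Delta\log\det G=r^{-e-2}\big(e\,q+O(r)\big).
  \end{displaymath}
  This rational function is not constant, and so neither is its
  restriction $\scal$ to the diagonal.
\end{proof}

\begin{corollary}
  \label{cor:GEC}
  If $X$ is tame, and is of finite type or has constant scalar
  curvature, then it satisfies GEC.
\end{corollary}

\begin{proof}
  Combine Lemma \ref{lem:transverse} and Theorem \ref{thm:poles}.
\end{proof}

\subsection{Vanishing along the polar divisor}
\label{sec:vanishing}

To exploit GEC we need a bound for the order of $\mu$ along $D$.

\begin{proposition}
  \label{prop:order}
  Let $X$ be tame of dimension $n\ge 2$. Then $D$ is reduced, and
  $\mu$ vanishes to order at most one along each of its components.
\end{proposition}

\begin{proof}
  A multiple component of $D$ would lie in $B$, dominate $Y$ and have
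  dimension $2n-1>n$. Hence $D$ is reduced.

  There is a dense open subset $Y^{\circ}\subset Y$ such that
  $B^{\circ}=B\cap(X\times Y^{\circ})$ has finite fibers over both $X$
  and $Y^{\circ}$. Indeed, each component of $B$ that dominates $Y$ is
  generically finite over both factors, so the locus where one of its
  two projections is not quasi-finite is closed of dimension less than
  $n$. It suffices to remove from $Y$ the images of these loci and of
  the remaining components.

  Let $D_{0}$ be a component of $D$ along which $\mu$ vanishes. We
  work near a general point $(x_{0},y_{0})\in D_{0}$, with
  $y_{0}\in Y^{\circ}$. There $J$ has constant corank $m\ge 1$ on
  $D_{0}$. Since $D_{0}$ is reduced and dominates both factors, the
  partial differentials $\partial_{x}h$ and $\partial_{y}h$ are both
  nonzero. We may assume that the function
  \begin{displaymath}
    a=\partial_{y_{1}}h=\langle z,w_{1}\rangle
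  \end{displaymath}
  does not vanish near $(x_{0},y_{0})$.

  We first describe the kernels of $J$. At a point of $D_{0}$, a
  vector $\alpha z+\xi(z)\in\widehat T_{x}$ with $\alpha\in \CC$ and
  $\xi\in T_{x}X$ is annihilated by $\widehat T_{y}$ if and only if
  $\xi(h)=0$ and $\xi(\partial_{y}h)=-\alpha\,\partial_{y}h$. So the
  left kernel of $J$ is isomorphic to
  \begin{displaymath}
    K=\{\xi\in T_{x}X\mid \xi(h)=0,\
    \xi(\partial_{y}h)\in\CC\,\partial_{y}h\}.
  \end{displaymath}
  The right kernel is isomorphic to the subspace $K'\subset T_{y}Y$
  defined symmetrically. Both have dimension $m$.

  Let $\theta$ be the restriction of the $1$-form $\partial_{x}h$ to
  $D_{0}$. Its kernel is
  $\ker(\partial_{x}h)\oplus\ker(\partial_{y}h)$, and
  \begin{displaymath}
    d\theta=\sum_{i,j}\partial_{x_{i}}\partial_{y_{j}}h\;dy_{j}\wedge dx_{i}.
  \end{displaymath}
  The radical of $d\theta$ on $\ker(\theta)$ is therefore
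  $K\oplus K'$. This is the Cauchy characteristic distribution of
  $\theta$, which is integrable because it has constant rank. Its leaf
  through $(x_{0},y_{0})$ has dimension $2m$ and projects with
  constant rank $m$ to each factor. Hence the germ of this leaf is a
  product $F\times F'$ of $m$-dimensional germs $F\subset X$ and
  $F'\subset Y^{\circ}$.

  By the definition of $K$, the ratios $\partial_{y_{j}}h/a$ are
  constant along $F$. Thus there are functions $\beta_{j}$ on $F'$
  such that
  \begin{equation}
    \label{eq:linear}
    \langle z,w(y)\rangle=0,\qquad
    \langle z,w_{j}(y)\rangle=\beta_{j}(y)\,\langle z,w_{1}(y)\rangle
    \quad (1\le j\le n)
  \end{equation}
  for all $[z]\in F$ and $y\in F'$. These relations are linear in $z$,
  so they hold on the Zariski closure $\Gamma\subset X$ of $F$. The
  hyperplane section
  \begin{displaymath}
    \Gamma_{0}=\{[z]\in\Gamma\mid\langle z,w_{1}(y_{0})\rangle=0\}
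  \end{displaymath}
  is nonempty, has dimension at least $m-1$, and lies in $B_{y_{0}}$
  by \eqref{eq:linear}. Since $B_{y_{0}}$ is finite, we get $m=1$.

  Choose parameters $\rho$ on $F$ and $\tau$ on $F'$ centered at
  $x_{0}$ and $y_{0}$, and denote the corresponding derivatives by
  subscripts. On $F\times F'$ the left and right kernels of $J$ are
  spanned by
  \begin{displaymath}
    v=z_{\rho}-\frac{a_{\rho}}{a}\,z
    \quad\text{and}\quad
    v'=w_{\tau}+\gamma\, w
  \end{displaymath}
  for some function $\gamma$. Jacobi's formula expresses
  $\partial_{y_{1}}\mu$ as the trace of
  $\adj(J)\,\partial_{y_{1}}J$. Since $J$ has corank one and
  $\langle v,w_{1}\rangle=0$, on $F\times F'$ we obtain
  \begin{equation}
    \label{eq:jacobi}
    \partial_{y_{1}}\mu
    =c\,\langle v,(w_{1})_{\tau}+\gamma\, w_{1}\rangle
    =c\,\Big(a_{\rho\tau}-\frac{a_{\rho}\,a_{\tau}}{a}\Big)
    =c\,a\,(\log a)_{\rho\tau},
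  \end{equation}
  where $c$ vanishes nowhere.

  Suppose that $\mu$ vanishes to order at least two along $D_{0}$.
  Then \eqref{eq:jacobi} gives $(\log a)_{\rho\tau}=0$, so
  $a(\rho,\tau)=b(\tau)\,a(\rho,0)$ for some function $b$. In other
  words,
  \begin{displaymath}
    \langle z,w_{1}(y)\rangle=b(y)\,\langle z,w_{1}(y_{0})\rangle
    \quad\text{ for all } [z]\in F \text{ and } y\in F'.
  \end{displaymath}
  This relation is again linear in $z$, and so it holds on $\Gamma$.
  Together with \eqref{eq:linear} it shows that
  $\Gamma_{0}\times F'\subset B^{\circ}$. This is impossible, because
  $B^{\circ}$ has finite fibers over $X$.
\end{proof}

\section{Applications}
\label{sec:applications}

It remains to determine the tame submanifolds that satisfy GEC. We
denote by $d$ the degree of $X$.

\subsection{Curves}
\label{sec:curves}

\begin{proposition}
  \label{prop:curves}
  If $n=1$ and $X$ satisfies GEC, then $X$ is a Veronese curve.
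\end{proposition}

\begin{proof}
  Curves are tame, so for general $y$ the morphism
  $\eta_{y}\colon U_{y}\to\CC$ is finite by
  Proposition~\ref{prop:finite}. It is \'etale by \eqref{eq:det} and
  GEC, and hence an isomorphism. It follows that $X\simeq\PP^{1}$ and
  that $D$ meets $X\times\{y\}$ in a single point.

  By Lemma \ref{lem:dominant} we have $D=d\,D_{0}$, where $D_{0}$ is a
  prime divisor of degree one over $Y$. Since $\sigma(D_{0})=D_{0}$,
  it also has degree one over $X$. Thus $h=f^{d}$ for a form $f$ of
  bidegree $(1,1)$ on $\PP^{1}\times\PP^{1}$.

  On the diagonal, $f$ becomes a sesquilinear form on $\CC^{2}$ whose
  $d$-th power is positive away from the origin. After multiplication
  by a root of unity it is then a positive definite Hermitian form. In
  suitable homogeneous coordinates on $\PP^{1}$ we get
  \begin{displaymath}
    |z|^{2}=(|x_{0}|^{2}+|x_{1}|^{2})^{d}
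    =\sum_{j=0}^{d}\binom{d}{j}\,|x_{0}^{d-j}x_{1}^{j}|^{2}.
  \end{displaymath}
  Write $z=\sum_{j}\binom{d}{j}^{1/2}x_{0}^{d-j}x_{1}^{j}\,e_{j}$ with
  $e_{j}\in V$. Comparing coefficients shows that $e_{0},\dots,e_{d}$
  are orthonormal, and so $X$ is a Veronese curve.
\end{proof}

\subsection{Higher dimensions}
\label{sec:higher}

\begin{proposition}
  \label{prop:higher}
  If $n\ge2$ and $X$ is tame and satisfies GEC, then $X$ is a linear
  subspace or a standard quadric.
\end{proposition}

\begin{proof}
  By GEC and Proposition \ref{prop:order}, the divisor $D-\div(\mu)$
  is effective. Restricting it to a fiber $X\times\{y\}$ shows that
  the class $-K_{X}-nH$ is effective. If $g$ is the genus of a smooth
  curve section of $X$, the adjunction formula gives
  \begin{displaymath}
    -2\le 2g-2=(K_{X}+(n-1)H)\cdot H^{n-1}\le -H^{n}=-d.
  \end{displaymath}
  Hence $d\le 2$, and for $d=1$ the submanifold is linear.

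  If $d=2$, then $X$ is a smooth quadric in its linear span, which we
  may take to be $\PP(V)=\PP^{n+1}$. By the Autonne--Takagi
  factorization of complex symmetric matrices, there are unitary
  coordinates $\zeta_{i}$ on $V$, with dual coordinates $\zeta'_{i}$
  on $V^{*}$, such that
  \begin{displaymath}
    X=\Big\{\sum_{i}\lambda_{i}\zeta_{i}^{2}=0\Big\}
    \quad\text{and}\quad
    Y=\Big\{\sum_{i}\lambda_{i}(\zeta'_{i})^{2}=0\Big\}
  \end{displaymath}
  with all $\lambda_{i}>0$.

  For $y=[\zeta']\in Y$, the annihilator of $\widehat T_{y}$ is
  spanned by the vector $(\lambda_{i}\zeta'_{i})_{i}\in V$. We have
  $\mu(x,y)=0$ exactly when this vector lies in $\widehat T_{x}$, that
  is, when $x=[\zeta]$ lies in the hyperplane
  \begin{displaymath}
    \sum_{i}\lambda_{i}^{2}\,\zeta_{i}\,\zeta'_{i}=0 .
  \end{displaymath}
  The section of $X$ by this hyperplane is a quadric of rank at least
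  $n\ge 2$, so its points span the hyperplane. By GEC they all satisfy
  $\sum_{i}\zeta_{i}\zeta'_{i}=0$, and so the two hyperplanes
  coincide.

  Thus every point of $Y$ is an eigenvector of the diagonal matrix
  with entries $\lambda_{i}^{2}$. As $Y$ is irreducible and spans
  $\PP(V^{*})$, the $\lambda_{i}$ are all equal.
\end{proof}

We can now state the classification in full.

\begin{theorem}
  \label{thm:tame}
  For a tame submanifold $X\subset\PP^{N}$ the following are
  equivalent:
  \begin{enumerate}
  \item \label{item:ft} $X$ is of finite type,
  \item \label{item:csc} $X$ has constant scalar curvature,
  \item \label{item:gec} $X$ satisfies GEC,
  \item \label{item:list} $X$ is a linear subspace, a standard quadric
    or a Veronese curve.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Each of \eqref{item:ft} and \eqref{item:csc} implies
  \eqref{item:gec} by Corollary \ref{cor:GEC}. Propositions
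  \ref{prop:curves} and \ref{prop:higher} show that \eqref{item:gec}
  implies \eqref{item:list}. By Example \ref{exm:orbits},
  \eqref{item:list} implies both \eqref{item:ft} and \eqref{item:csc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:ci}]
  The theorem follows from Lemma \ref{lem:tame}\eqref{item:fin} and
  Theorem \ref{thm:tame}. It applies to curves and to complete
  intersections by Example~\ref{exm:tame}. Lines and standard conics
  are the Veronese curves of degrees $1$ and $2$. A Veronese curve of
  degree $d\ge 3$ is not a complete intersection, because by
  adjunction a complete intersection curve of genus zero has degree at
  most $2$.
\end{proof}

Tameness depends on the Hermitian product, and it holds for a generic
one whatever the variety.

\begin{corollary}
  \label{cor:generic}
  Let $X\subset\PP(V)$ be a nonlinear smooth connected projective
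  variety. Then $X$ is of infinite type for all Hermitian products in
  a dense open subset of the cone of Hermitian products on $V$.
\end{corollary}

\begin{proof}
  Fix $x\in X$. A Hermitian product on $V$ amounts to a complement
  $\Lambda=\widehat T_{x}^{\perp}$ of $\widehat T_{x}$ together with
  Hermitian products on $\widehat T_{x}$ and on $V/\widehat T_{x}$.
  Since $\PP(\Lambda)$ has dimension $N-n-1$, the set
  $B_{x^{*}}=X\cap\PP(\Lambda)$ is empty for a dense open set of
  products. For these, $X$ is tame by
  Lemma~\ref{lem:tame}\eqref{item:empty}.

  On the other hand, $B_{y}$ is never empty for a standard quadric,
  where the annihilator of $\widehat T_{y}$ is a point of $X$. It is
  never empty either for a Veronese curve of degree $d\ge2$, where
  $h=f^{d}$. We conclude with Theorem \ref{thm:tame}.
\end{proof}

\begin{remark}
  \label{rem:open}
  Some hypothesis is needed in Theorem \ref{thm:tame}. The Veronese
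  surface and the Segre embedding of $\PP^{1}\times\PP^{2}$ are of
  finite type by Example \ref{exm:orbits}, and so they are not tame.

  For an arbitrary compact complex submanifold of finite type,
  Theorem~\ref{thm:poles} and the proof of Lemma~\ref{lem:transverse}
  show that, for every component $R_{0}$ of $R$, the map $(\eta,y)$
  contracts $R_{0}$ or $\sigma(R_{0})$. We do not know whether such
  components can occur, nor whether every compact complex submanifold
  of finite type is homogeneous.
\end{remark}

\begin{thebibliography}{Dim11}

\bibitem[Cal53]{Calabi}
E.~Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of
Math. (2) \textbf{58} (1953), 1--23.

\bibitem[Che84]{Chen84}
B.-Y. Chen, \emph{Total mean curvature and submanifolds of finite
  type}, World Scientific, Singapore, 1984.

\bibitem[Che91]{Chen91}
B.-Y. Chen, \emph{Some open problems and conjectures on submanifolds
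  of finite type}, Soochow J. Math. \textbf{17} (1991), 169--188.

\bibitem[Che14]{Chen14}
B.-Y. Chen, \emph{Some open problems and conjectures on submanifolds
  of finite type: recent development}, arXiv:1401.3793, 2014.

\bibitem[Chr67]{Chern}
S.-S. Chern, \emph{Einstein hypersurfaces in a K\"ahlerian manifold of
  constant holomorphic curvature}, J. Differential Geom. \textbf{1}
(1967), 21--31.

\bibitem[DS25]{DS}
A.~J. Di~Scala and M.~Sombra, \emph{K\"ahler--Einstein toric
  submanifolds of the projective space}, arXiv preprint, December 2025.

\bibitem[Dim91]{Dimitric91}
I.~Dimitri\'c, \emph{1-type submanifolds of the complex projective
  space}, Kodai Math. J. \textbf{14} (1991), 281--295.

\bibitem[Dim11]{Dimitric11}
I.~Dimitri\'c, \emph{Hopf hypersurfaces of low type in non-flat
  complex space forms}, Kodai Math. J. \textbf{34} (2011),
arXiv:1005.3572.

\bibitem[Han75]{Hano}
J.~Hano, \emph{Einstein complete intersections in complex projective
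  space}, Math. Ann. \textbf{216} (1975), 197--208.

\bibitem[Hul00]{Hulin}
D.~Hulin, \emph{K\"ahler--Einstein metrics and projective embeddings},
J. Geom. Anal. \textbf{10} (2000), 525--528.

\bibitem[Kob67]{Kobayashi}
S.~Kobayashi, \emph{Hypersurfaces of complex projective space with
  constant scalar curvature}, J. Differential Geom. \textbf{1} (1967),
369--370.

\bibitem[Lee26]{Lee}
C.-H. Lee, \emph{Projectively induced K\"ahler--Einstein metrics on
  compact threefolds}, arXiv:2612.40889.

\bibitem[Ros83]{Ros83}
A.~Ros, \emph{Spectral geometry of CR-minimal submanifolds in the
  complex projective space}, Kodai Math. J. \textbf{6} (1983), 88--99.

\bibitem[Ros84]{Ros84}
A.~Ros, \emph{On spectral geometry of Kaehler submanifolds}, J. Math.
Soc. Japan \textbf{36} (1984), 433--448.

\bibitem[Smy67]{Smyth}
B.~Smyth, \emph{Differential geometry of complex hypersurfaces}, Ann.
of Math. (2) \textbf{85} (1967), 246--266.

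\bibitem[Uda86]{Udagawa}
S.~Udagawa, \emph{Spectral geometry of Kaehler submanifolds of a
  complex projective space}, J. Math. Soc. Japan \textbf{38} (1986),
453--472.

\end{thebibliography}

\end{document}
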